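\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\title{Theta expressions of inverse period mappings\\ for all exceptional reflection groups of rank at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every exceptional complex reflection group of rank at least $5$, we express the inverse period mapping of a family of lattice polarized $K3$ surfaces by the invariants of the group, evaluated at explicit theta lifts. The case of rank $5$ is due to Nagano and Shiga. The largest family has eight moduli and belongs to the Weyl group of type $E_8$. Its Fourier expansions are built from the coefficients of $\eta(\tau)^{-4}$.
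\end{abstract}

\section*{Introduction}

An elliptic curve can be recovered from its period in two steps. Theta constants send the period to a vector space on which a finite reflection group acts, and the basic invariants of this group give the Weierstrass coefficients. Nagano and Shiga \cite{NS} proved that the same holds for the $4$-dimensional family of $K3$ surfaces polarized by $U\oplus E_8(-1)\oplus E_6(-1)$. Their theta functions are those of Dern and Krieg \cite{DK}, and their group is No.33 in the list of Shephard and Todd \cite{ST}. It is the only exceptional group of rank $5$.

Four exceptional groups have larger rank: the Mitchell group No.34 and the Weyl groups No.35, 36, 37 of types $E_6,E_7,E_8$. In this paper we extend the theorem of \cite{NS} to all of them. The families are listed in Table 1. The last one contains the other four.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
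\toprule
Group & Rank & Reducible fibres & Moduli & Weight of coordinates & Result\\
\midrule
No.33 & 5 & $E_8+E_6$ & 4 & $1$ & \cite{NS}, Theorem \ref{ThmSub}\\
No.34 & 6 & $E_7+E_6$ & 5 & $1/3$ & Theorem \ref{ThmMain}\\
No.35 & 6 & $E_8+D_4$ & 6 & $2$ & Theorem \ref{ThmSub}\\
No.36 & 7 & $E_7+D_4$ & 7 & $1$ & Theorem \ref{ThmSub}\\
No.37 & 8 & $E_6+D_4$ & 8 & $1/2$ & Theorem \ref{ThmMain}\\
\bottomrule
\end{tabular}
\caption{Exceptional reflection groups and elliptic $K3$ surfaces}
\end{table}

Both the invariants and the Fourier expansions are given in closed form. For instance, the products $x_ix_j$ $(i\ne j)$ of the standard coordinates for $E_8$ are Lambert series formed with the coefficients of $\eta^{-4}$. There are two differences from \cite{NS}. Our functions are theta lifts in the sense of Borcherds \cite{Bo}, and in general they have poles. This cannot be avoided (Remark \ref{RemPole}). Also, the families for the three Weyl groups have one parameter besides the invariants. We determine it by an Eisenstein series.

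Let us compare with earlier work. The family in the second row was introduced by Nagano \cite{N}, who showed that its coefficients are meromorphic modular forms whose weights are one third of the degrees of No.34. Theorem \ref{ThmMain} explains this coincidence. The invariants of No.34 are studied in \cite{CS}, \cite{OS} and \cite{Se}. For the third row, the action of $W(E_6)$ on six theta constants was found by Freitag and Hermann \cite{FH}. Clingher, Malmendier and Williams \cite{CMW} treat the transcendental lattices $U^{\oplus2}\oplus A_n(-1)$ $(n\le7)$ and $U^{\oplus 2}\oplus D_n(-1)$ $(n\le 8)$, and Sakai \cite{Sa} gives a conjectural inverse period mapping for the polarization $U\oplus E_8(-1)$. Our surfaces occur in these families. Those works express coefficients by modular forms for the full modular group, whereas our problem is to factor the inverse period mapping through a reflection representation.

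Several of our tools are borrowed. Shioda \cite{Sh2} obtained the invariants of $W(E_n)$ by specializing sections of rational elliptic surfaces to an additive fibre, and Elkies \cite{E} carried this idea over to $K3$ surfaces. The use of approximate roots of polynomials to produce sections is a device of Mestre \cite{Me}. Additive lifts attached to a representation of a finite orthogonal group appear in \cite{AF}, and additive lifts with poles are used as generators in \cite{WW}.

Section 1 describes our $K3$ surfaces and their periods. In Section 2 we construct the invariants of No.34 and No.37 from curves of genus one, and we identify the reflection covering with a covering of level $3$ or $2$. Section 3 introduces the theta lifts. The main theorems are proved in Section 4.

\section{Lattice polarized $K3$ surfaces}

We treat two cases in parallel. They are indexed by a prime $p\in\{2,3\}$, as in Table 2. We write $\e(z)=e^{2\pi iz}$ and $\omega=\e(1/3)$, and $\mu_p$ is the group of $p$-th roots of unity.

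\begin{table}[h]
\centering
\begin{tabular}{ccccccccccc}
\toprule
$p$ & $G$ & $r$ & $\mathcal O$ & $\theta$ & $R_0$ & $R_\infty$ & $N_0$ & $N_\infty$ & Top coefficient\\
\midrule
2 & No.37 & 8 & $\Z$ & $2$ & $D_4$ & $E_6$ & $D_4$ & $A_2$ & $g_2$\\
3 & No.34 & 6 & $\Z[\omega]$ & $\omega-\omega^2$ & $E_6$ & $E_7$ & $A_2$ & $A_1$ & $f_1$\\
\bottomrule
\end{tabular}
\caption{The two cases}
\end{table}

Let $\cW$ be the vector space of pairs of Laurent polynomials
$$
f=\sum_{-4/p\le j\le 1}f_jt^j,\qquad g=\sum_{-6/p\le j\le 4-p}g_jt^j .
$$
The group $\C^*$ acts on it by rescaling $t$. Let $\cW^\circ$ be the open set where some coefficient with $j>0$ and some coefficient with $j<0$ are nonzero. This is exactly the condition that $(t^4f,t^6g)$, as forms of degrees $8$ and $12$, be minimal Weierstrass data. So a point of $\cW^\circ$ defines an elliptic $K3$ surface with a $2$-form:
\begin{equation}\label{Surface}
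S(f,g):\ Y^2=X^3+f(t)X+g(t),\qquad \Omega=\frac{dt}{t}\wedge\frac{dX}{Y}.
\end{equation}
In general its fibres at $t=0,\infty$ have the root lattices $R_0,R_\infty$. Let $\A\subset\cW$ be the affine space where the top coefficient is $1$, and put $\A^\circ=\A\cap\cW^\circ$.

Let $U$ be the hyperbolic plane, and set
$$
K=U\oplus N_0(-1)\oplus N_\infty(-1),\qquad L=U\oplus K,\qquad Q(\lambda)=\tfrac12(\lambda,\lambda).
$$
Replacing $N_\infty$ by its dual, we get overlattices $K^+$ and $L^+$. Let $\D^*$ be a component of $\{Z\in L\otimes\C\mid (Z,Z)=0,\ (Z,\overline Z)>0\}$ and let $O^+(L)$ be its stabilizer. Let $\Gamma\subset O^+(L)$ be the subgroup acting trivially on $L^+/L$. A function on $\D^*$ has weight $k$ if it is homogeneous of degree $-k$. Finally, let $\cH$ be the union of the hyperplanes $\lambda^\perp$ with $\lambda\in L^+$ and $Q(\lambda)=-1/(p+1)$.

The next statement is a standard application of the Torelli theorem. For $p=3$, compare \cite{N}.

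\begin{prop}\label{PropPeriod}
The periods of $\Omega$ give biholomorphic mappings
$$
\cW^\circ/\C^*\simeq\D^*/O^+(L),\qquad \A^\circ\simeq(\D^*-\cH)/\Gamma .
$$
Under the second one, $f_j$ has weight $4-(p+1)j$ and $g_j$ has weight $6-(p+1)j$.
\end{prop}

\begin{proof}
By the Torelli theorem and the surjectivity of the period mapping, elliptic $K3$ surfaces with a section and a $2$-form are classified by their periods in $II_{2,18}\otimes\C$ up to isometry. The roots orthogonal to the period form the root systems of the reducible fibres (see \cite{Do}).

The lattice $R=R_0\oplus R_\infty$ has no proper even overlattice. So $R(-1)$ embeds in $II_{2,18}$ uniquely up to isometry, with complement $L$ \cite{Ni1}. Diagram automorphisms induce all isometries of the discriminant form of $R$, so every isometry of $L$ extends. Hence a point of $\D^*/O^+(L)$ is a surface as above, together with orthogonal sublattices $R_0,R_\infty$ of the root lattice of its fibres. They lie in different fibres, since an irreducible root system containing $E_6$ has rank at most $8$. Each is unique in its fibre up to the Weyl group, which fixes the period. Put these two fibres at $t=0$ and $t=\infty$. By Tate's table of vanishing orders, the surface with its $2$-form is then (\ref{Surface}), and $(f,g)\in \cW^\circ$ is unique up to rescaling $t$. This gives the first bijection.

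The top coefficient vanishes exactly when the fibre at $\infty$ has a root outside $R_\infty$ which is not orthogonal to $R_\infty$. Such a root is the sum of a minimal vector of $R_\infty^\vee(-1)$ and a vector $\lambda\in L^+$ with $Q(\lambda)=-1/(p+1)$. Conversely, each such $\lambda$ can be completed to a root. So this locus corresponds to $\cH$.

For $p=3$ we have $\Gamma=O^+(L)$, and $f_1=1$ fixes the scale of $t$. For $p=2$, passing to $\Gamma$ amounts to choosing a generator of $E_6^\vee/E_6$, that is, one of the two components $Y/t=\pm\sqrt{g_2}$ of the fibre at $\infty$. We fix the scale of $t$ by requiring $Y/t=1$ on it. This gives the second bijection.

Both bijections are holomorphic by simultaneous resolution, and the spaces are normal, so they are biholomorphic. The weights are read off by giving $X,Y,t$ the weights $2,3,p+1$.
\end{proof}

\begin{cor}\label{CorHol}
(1) The ring of holomorphic modular forms for $O^+(L)$ is $\C[\cW]^{\C^*}$, where each $f_j$ counts with weight $4$ and each $g_j$ with weight $6$. In particular, its parts of weights $4$ and $6$ are spanned by $f_0$ and $g_0$.

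(2) If a sequence in $\cW^\circ$ converges in $\cW$ and its periods converge to $Z\in\D^*$, then the limit lies in $\cW^\circ$ and has period $Z$.
\end{cor}

\begin{proof}
The complement of $\cW^\circ$ has codimension at least $2$, and a homogeneous entire function is a polynomial. This proves (1). Some invariant monomial containing coefficients of positive and of negative index is nonzero at $Z$. It is then nonzero at the limit, and (2) follows.
\end{proof}

\begin{rem}\label{RemPole}
By (1), there is no holomorphic modular form of weight $2$ for $O^+(L)$. So the coordinate $f_1$ $(p=2)$ or $g_1$ $(p=3)$ of $\A$ does not extend holomorphically across $\cH$. It cannot be a polynomial in holomorphic theta constants.
\end{rem}

\section{Geometric construction of invariants}

\subsection{Reflection groups}\label{SecGroups}

Let $V=\C^r$, with basis $\epsilon_1,\dots,\epsilon_r$ and Hermitian form $\langle x,y\rangle=\sum x_i\overline{y_i}$. Put $\one=\sum\epsilon_i$ and
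$$
\Lambda_0=\Big\{y\in\mathcal O^r\ \Big|\ \sum y_i\equiv0 \bmod\theta\Big\},\qquad \Lambda=\Lambda_0+\mathcal O\,\theta^{-1}\one .
$$
Then $\Lambda$ is $E_8$ or the Coxeter--Todd lattice, and $G$ is its unitary group. It is generated by the reflections in the roots, which are the vectors of norm $2$. The degrees of $G$ are
$$
2,8,12,14,18,20,24,30\quad(p=2),\qquad 6,12,18,24,30,42\quad(p=3),
$$
and the stabilizer of a root is No.36 or No.33.

The space $\overline\Lambda=\Lambda/\theta\Lambda\simeq\F_p^r$ carries the nondegenerate quadratic form $-\langle y,y\rangle/2$. We recall its structure (see \cite{CS} for $p=3$). For $p=2$, the nonzero classes are $120$ classes of roots and $135$ classes of vectors of norm $4$. For $p=3$, they are $252$ classes of roots, $224$ classes with $18$ vectors of norm $3$ in each, and $252$ classes of vectors of norm $4$. The group $G$ is transitive on the classes of each kind, and the roots in a class form one $\mu_p$-orbit. The group $G/\mu_p$ embeds in $O(\overline\Lambda)$. It is the whole group for $p=2$. For $p=3$ it has index $2$, and complex conjugation represents the other coset.

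\subsection{Curves of genus one}

For $x\in V$, let $e_k$ be the elementary symmetric functions of $x_1^p,\dots,x_r^p$, and set
$$
\Pi(u)=\prod_{i=1}^r(u-x_i^p).
$$

For $p=2$ we take one more parameter $c$ and put
\begin{equation}\label{A2}
A=u^4+b_1u^3+b_2u^2+2cu+x_1\cdots x_8,\qquad b_1=-\frac{e_1}2,\quad b_2=\frac{e_2}2-\frac{e_1^2}8 .
\end{equation}
Then $A^2-\Pi$ has degree at most $5$ and no constant term. We consider the curve
\begin{equation}\label{Quartic}
t\,v^2=\frac{(A+2tu)^2-\Pi}{4u}=:\sum_{k=0}^4h_ku^k
\end{equation}
over $\C(t)$, and its classical invariants
\begin{equation}\label{fg2}
\begin{aligned}
f&=-\frac{12h_0h_4-3h_1h_3+h_2^2}{3t^2},\\
g&=-\frac{72h_0h_2h_4+9h_1h_2h_3-27h_1^2h_4-27h_0h_3^2-2h_2^3}{27t^3}.
\end{aligned}
\end{equation}
The polynomials $t^2f$ and $t^3g$ depend on $t$ and $c$ only through $t+c$. Expanding, we find $g_2=1$, $f_1=b_1$ and
\begin{equation}\label{LowCoeff}
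g_1=5c+\frac{e_3}4+\frac{b_1b_2}6,\qquad f_0=3b_1c-\frac{b_2^2}{12}-\frac{e_4}4-\frac72x_1\cdots x_8 .
\end{equation}
Let $\widetilde V$ be the space of pairs $(x,c)$. We let $G$ act on it so that the coordinate $g_1$ is fixed.

For $p=3$ we put $\widetilde V=V$ and
\begin{equation}\label{A3}
A=u^2-\frac{e_1}3u+x_1\cdots x_6 .
\end{equation}
Then $A^3-\Pi$ has degree at most $4$ and no constant term. We consider the plane cubic
\begin{equation}\label{Cubic}
\frac{v^3}{3t}+3Av=\frac{A^3-\Pi}{u}-3tu=:h=h_0u^3+3h_1u^2+3h_2u+h_3 .
\end{equation}
Let $H=(h_0h_2-h_1^2)u^2+(h_0h_3-h_1h_2)u+h_1h_3-h_2^2$. Let $[\ ,\ ]$ be the symmetric bilinear form on quadratic polynomials for which $[A,A]$ is the discriminant. Set
\begin{equation}\label{fg3}
\begin{aligned}
f&=\frac{[A,H]}{2t}-\frac{3[A,A]^2}{16},\\
g&=\frac{[H,H]}{36t^2}+\frac{\mathrm{Res}(A,h)}{3t}+\frac{[A,A][A,H]}{8t}-\frac{[A,A]^3}{32},
\end{aligned}
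\end{equation}
where $\mathrm{Res}$ is the resultant of forms of degrees $2$ and $3$. We have $f_1=1$. In terms of the Aronhold invariants $I_4,I_6$ of the cubic, $f=3I_4$ and $g=I_6/4$. By $SL_2$-invariance it suffices to see this for a cubic $kv^3+6muv+h$, where the classical expressions are
$$
I_4=km(h_0h_3-h_1h_2)-m^4,\qquad I_6=k^2[H,H]-km^3(20h_0h_3+12h_1h_2)-8m^6 .
$$

In both cases we obtain a polynomial mapping
$$
\Phi:\widetilde V\to\A .
$$
If $\deg x_i=1$ and $\deg c=6$, a coefficient of weight $k$ has degree $pk$. We often write $x$ for a point of $\widetilde V$.

Let $C_x:F(u,v)=0$ be the curve (\ref{Quartic}) divided by $t$, or the curve (\ref{Cubic}). By classical invariant theory, its Jacobian over $\C(t)$ is (\ref{Surface}), and $du/F_v$ corresponds to a universal constant multiple of $dX/Y$ (see \cite{Fi}).

Define $s$ by $s^2=t$ for $p=2$ and by $s^3=-3t$ for $p=3$. The quotient $x_i'=A(x_i^p)/x_i$ is a polynomial, and substitution shows that $C_x$ has the points
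\begin{equation}\label{Points}
(u,v)=\Big(x_i^2,\ x_is+\frac{x_i'}{2s}\Big)\quad(p=2),\qquad (u,v)=(x_i^3,\ -x_is^2-x_i's)\quad(p=3).
\end{equation}
For $y=\zeta\epsilon_i$ with $\zeta\in\mu_p$, let $D_y$ be this point with $\zeta s$ in place of $s$.

Put $w=v/s$ for $p=2$ and $w=-v/s^2$ for $p=3$. At $s=\infty$, the curve degenerates to the irreducible curve $u=w^p$, which has a cusp at infinity. Its smooth part is the affine $w$-line, on which $s\,du/F_v$ becomes $\pm dw$. The point $D_y$ specializes to
\begin{equation}\label{Spec}
w=\langle x,y\rangle .
\end{equation}

\begin{lem}\label{LemFinite}
The mapping $\Phi$ is finite of degree $|G|$.
\end{lem}

\begin{proof}
Suppose that all coefficients of $\Phi(x)$ but the top one vanish. The Jacobian over $\C(s)$ is then isomorphic to $Y^2=X^3+s^4$ or $Y^2=X^3+s^3X$. This is a rational elliptic surface with fibres $IV^*,IV$ or $III^*,III$, so its Mordell--Weil group is finite. Therefore $D_y-D_{y'}$ specializes to a torsion element of the group $\mathrm{Pic}^0\simeq\C$ of the cuspidal curve. By (\ref{Spec}) we get $x=0$. For $p=2$, (\ref{LowCoeff}) then gives $c=0$.

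As $\Phi$ is weighted homogeneous, it is finite. Its degree is the product of the degrees of its components, divided by $\deg c$ if $p=2$. This is the product of the degrees of $G$.
\end{proof}

Let $a\in\A$ be general, and let $\widetilde S_a$ be the minimal elliptic surface over the $s$-line defined by (\ref{Surface}). It is a $K3$ surface whose only reducible fibre, of type $IV$ or $III$, lies at $s=\infty$. The group $\mu_p$ acts on $s$ and preserves $\Omega$. Let $H_a^+\subset H^2(\widetilde S_a,\Z)$ be the invariant lattice and let $H_a$ be its orthogonal complement. By \cite{Ni2} and \cite{GS}, the lattice $H_a$ is negative definite of rank $r(p-1)$, has no $(-2)$-vectors, and has discriminant group $(\Z/p\Z)^r$.

We regard $H_a$ as a Hermitian $\mathcal O$-lattice with norm $-\frac12\,y\cdot y$. The group $\mu_p$ acts trivially on $H_a^\vee/H_a\simeq (H_a^+)^\vee/H_a^+$, so $\theta H_a^\vee\subset H_a$. Comparing indices gives
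\begin{equation}\label{Unimod}
H_a^\vee=\theta^{-1}H_a .
\end{equation}
In other words, $H_a$ is unimodular as a Hermitian lattice.

\begin{thm}\label{ThmInv}
The mapping $\Phi$ induces an isomorphism $\widetilde V/G\simeq\A$. For general $x$ there is an isometry $m_x:\Lambda\to H_{\Phi(x)}$, locally constant in $x$, such that $m_{\gamma x}\circ\gamma=m_x$ for all $\gamma\in G$.
\end{thm}

\begin{proof}
Let $x$ be general. By Lemma \ref{LemFinite}, $a=\Phi(x)$ is general. In the coordinate $sv$ $(p=2)$ or $v/s$ $(p=3)$, the curve $C_x$ has coefficients in $\C[s]$ and its discriminant has simple zeros. So this model is smooth and minimal over the affine $s$-line. At $s=\infty$ the model in the coordinate $w$ has a single rational double point, of type $A_2$ or $A_1$, at the cusp. Thus all $D_y$ meet the same component of the fibre at $\infty$, and they meet it at distinct points.

Two sections $D_y,D_{y'}$ with different indices $i$ are disjoint. By (\ref{Points}), two different sections with the same index meet transversally, twice if $p=2$ and once if $p=3$. In all cases
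$$
D_y\cdot D_{y'}=|y-y'|^2-2 .
$$
Hence the class of $D_y-D_{y'}$ lies in the narrow Mordell--Weil lattice of $\widetilde S_a$, and its height is $4+2D_y\cdot D_{y'}=2|y-y'|^2$. Up to the sign of the form, this lattice is the orthogonal complement of the zero section and the fibre components in the N\'eron--Severi lattice \cite{Sh1}. The differences $y-y'$ generate $\Lambda_0$, so we obtain a $\mu_p$-equivariant isometric embedding $m_x:\Lambda_0\to H_a$. The ranks agree, so $H_a$ also lies in the narrow Mordell--Weil lattice.

On that lattice, specialization at $s=\infty$ is the homomorphism $\mathrm{sp}_a=(sX/Y)|_{s=\infty}$ to $\C$. Comparing the invariant differentials and using (\ref{Spec}), we get
\begin{equation}\label{sp}
\mathrm{sp}_a(m_x(y))=\kappa\langle x,y\rangle
\end{equation}
with a universal constant $\kappa\ne0$.

The Hermitian dual of $\Lambda_0$ is $\mathcal O^r+\mathcal O\theta^{-1}\one$, with quotient $\F_p^2$. So the unimodular overlattices of $\Lambda_0$ are $\mathcal O^r$ and the $p$ lattices $\Lambda^\zeta=\mathrm{diag}(\zeta,1,\dots,1)\Lambda$, $\zeta\in\mu_p$. Since $H_a$ has no $(-2)$-vectors, $m_x$ extends to an isometry $\Lambda^\zeta\to H_a$. By connectedness, $\zeta$ does not depend on the general point $x$. Let $G^\zeta\simeq G$ be the unitary group of $\Lambda^\zeta$.

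If $\Phi(x^*)=\Phi(x)$, then $\gamma=m_{x^*}^{-1}m_x$ lies in $G^\zeta$, and $x^*=\gamma x$ by (\ref{sp}). A general fibre of $\Phi$ has $|G|$ points, so it is a full $G^\zeta$-orbit. Thus $\widetilde V/G^\zeta\to\A$ is finite and birational, and hence an isomorphism.

It remains to show $\zeta=1$. Take $x=\one$ and $x^*=\theta(\epsilon_1-\epsilon_2)$, with $c=-2$ and $c^*=0$ if $p=2$. Both points give $(f,g)=(-4t,t^2)$ if $p=2$, and both give $(f,g)=(t,3t)$ if $p=3$. So they lie in one $G^\zeta$-orbit. It follows that $\theta^{-1}\one\in\Lambda^\zeta$, which means $\zeta=1$.
\end{proof}

In particular, the nonconstant coefficients of (\ref{fg3}) are basic invariants of No.34. Those of (\ref{fg2}), taken on $g_1=0$, are basic invariants of No.37.

\subsection{Level structures}

Put $M=L\cap pL^\vee$ and $\overline L=L/M$. Then $\overline L\simeq\F_p^r$, and $Q$ induces a nondegenerate quadratic form on it. Let $\Gamma(p)$ be the kernel of $\Gamma\to O(\overline L)$. Let $a:\D^*-\cH\to\A^\circ$ be the inverse period mapping.

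\begin{prop}\label{PropLevel}
There is an orbit of $G$ on the set of isometries $\iota:\overline L\to\overline\Lambda$ whose members have the following properties.

(1) The formula $\rho(\gamma)=\iota\gamma\iota^{-1}$ defines a surjection $\rho:\Gamma\to G/\mu_p$.

(2) There is a holomorphic mapping $\xi:\D^*-\cH\to\widetilde V/\mu_p$ with $\Phi\circ\xi=a$ and $\xi(\gamma Z)=\rho(\gamma)\xi(Z)$.

(3) Pulling back by $\xi$ identifies the polynomials of degree $pk$ on $\widetilde V$ with the $\Gamma(p)$-invariant holomorphic functions of weight $k$ on $\D^*-\cH$.
\end{prop}

\begin{proof}
Let $a\in\A$ be general. Let $L_a\simeq L$ be the orthogonal complement of the zero section and the fibre components of $S(a)$. Remove the fixed points of $\mu_p$ from $\widetilde S_a$. We get an unramified covering $\widetilde S^\circ\to S^\circ$, where $S^\circ$ is the complement in $S(a)$ of some fibre components. A class $\lambda\in L_a$ is represented by a cycle in $S^\circ$. Its inverse image gives $\widetilde\lambda\in H_a^+$ with $\widetilde\lambda^2=p\lambda^2$.

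The surface $\widetilde S^\circ$ is simply connected and $H^3(\mu_p,\Z)=0$. So every class in $H_a^+$ is pulled back from $S^\circ$, and its product with $\widetilde\lambda$ is divisible by $p$. Using (\ref{Unimod}), we see that $\lambda\mapsto\widetilde\lambda/p$ defines a homomorphism
$$
L_a\to (H_a^+)^\vee/H_a^+\simeq H_a^\vee/H_a\simeq H_a/\theta H_a .
$$
If $\lambda$ goes to $y$, then $Q(\lambda)/p\equiv|y|^2/|\theta|^2$ modulo $\Z$, because the $K3$ lattice is even. So the homomorphism preserves the quadratic forms modulo $p$, and its kernel lies in the radical $M$. Since $\overline{L_a}$ and $H_a/\theta H_a$ have the same order, we obtain a canonical isometry between them.

Let $\A'\subset\A^\circ$ be the complement of a nowhere dense analytic set, chosen so that the above constructions apply and $\Gamma$, $G$ act freely on the inverse images $\D'$, $V'$. A point of $\D'$ over $a$ is a marking $L\simeq L_a$, and a point of $V'$ over $a$ gives $m_x$. So each point of $\D'\times_{\A'}V'$ yields an isometry $\iota(Z,x):\overline L\to\overline\Lambda$. It is locally constant and satisfies
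$$
\iota(\gamma Z,\delta x)=\delta\,\iota(Z,x)\,\gamma^{-1}\qquad(\gamma\in\Gamma,\ \delta\in G).
$$
Let $\iota$ be its value on a connected component. This component covers both of the connected spaces $\D'$ and $V'$, which proves (1). For $Z\in \D'$, the points $x$ with $\iota(Z,x)=\iota$ form one $\mu_p$-orbit $\xi(Z)$. Since $\Phi$ is finite, $\xi$ is locally bounded on $\D^*-\cH$ and extends. This proves (2).

The mapping $\D'/\Gamma(p)\to V'/\mu_p$ is a morphism of $G/\mu_p$-torsors, so it is bijective. By continuity it is compatible with the gradings. A function as in (3) therefore gives a holomorphic function of degree $pk$ on $V'$. It is integral over the holomorphic functions on $\A^\circ$, so it extends to $\Phi^{-1}(\A^\circ)$. The complement has codimension at least $3$. Hence the function is entire and homogeneous, that is, a polynomial.
\end{proof}

\section{Theta lifts}

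\subsection{Definition of the series}

Let $\ell,\ell'$ and $\ell_1,\ell_2$ be the standard isotropic bases of the first and the second summand $U$ of $L$. The tube domain $\mathbb H_K$ consists of the $W\in K\otimes\C$ for which
$$
Z(W)=\ell'+W-Q(W)\ell
$$
lies in $\D^*$. We choose the component so that $i(\ell_1+\ell_2)\in\mathbb H_K$.

Let $\overline{A}=\{n\in\F_p^r\mid\sum n_i=0\}/\F_p\one$. The inclusion of $\{y\in\Z^r\mid\sum y_i=0\}$ in $\Lambda$ identifies $\overline A$ with a nondegenerate subspace of $\overline\Lambda$ of codimension $2$. It is orthogonal to the nonzero isotropic class $\ell_0=[\theta\epsilon_1]$.

We define a homomorphism $\nu:K^+\to\overline A$ by Table 3. Here $\lambda_1$ generates $A_1^\vee$ if $p=3$. If $p=2$, then $\lambda_1,\lambda_2,\lambda_3$ are minimal vectors of $A_2^\vee$ with sum zero. We put $z_k=(\lambda_k,W)$.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
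\toprule
$p$ & $\ell_1$ & $\ell_2$ & $\lambda_1$ & $\lambda_2$ & Simple roots of $N_0$\\
\midrule
2 & 11110000 & 11101000 & 11000000 & 10100000 & 00000110 (centre), 00000011 (ends)\\
3 & 111000 & 110100 & 210000 & -- & 000012 (both)\\
\bottomrule
\end{tabular}
\caption{The values of $\nu$}
\end{table}

One checks on this basis that $\nu$ preserves the quadratic forms modulo $p$. So there is a unique isometry $\iota_\nu:\overline L\to\overline\Lambda$ which extends $\nu$ and sends $\ell$ to $\ell_0$.

Let $q=\e(\tau)$ and let $\eta$ be the Dedekind function. We define integers $C(m)$, $m\in\mathbb Q$, by
\begin{equation}\label{DefC}
\sum_mC(m)q^{m/p}=
\begin{cases}
2\eta^{-4}&(p=2),\\[1mm]
\displaystyle\eta^{-8}\sum_{k\in\Z}\ \sum_{b\in\mathcal O\cup(\theta^{-1}+\mathcal O)}\Big(\frac{k^2}2-|b|^2\Big)q^{k^2/4+|b|^2}&(p=3).
\end{cases}
\end{equation}
The second series begins with $q^{-1/12}-1+q^{1/4}-2q^{2/3}$. In both cases, the only negative $m$ with $C(m)\ne0$ is $-1/(p+1)$. For $p=2$, let $\chi$ be the odd function on $L^+/L\simeq\Z/3\Z$ with $\chi(\lambda_1)=1$.

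\begin{df}
A monomial $x^n$ of degree $p$ is called mixed if it is not one of the $x_i^p$. For a mixed monomial, set
\begin{equation}\label{DefTheta}
\Theta_n(W)=\sum_{d\ge1}\ \sum_{\substack{\lambda\in K^+,\ (\lambda,\mathrm{Im}\,W)>0\\ d\nu(\lambda)=n\ \mathrm{in}\ \overline A}}\varepsilon(\lambda,d)\,C(Q(\lambda))\,\e\Big(\frac{d(\lambda,W)}p\Big),
\end{equation}
where $\varepsilon(\lambda,d)=\chi(\lambda)$ for $p=2$ and $\varepsilon(\lambda,d)=\big(\frac d3\big)$ for $p=3$. We also write $\Theta_{ij}$ and $\Theta_{ijk}$ for the series of $x_ix_j$ and $x_ix_jx_k$.
\end{df}

By Lemma \ref{LemFourier} below, these series converge when $\mathrm{Im}\,W$ has large norm and is not orthogonal to any $\lambda\in K^+$ with $Q(\lambda)=-1/(p+1)$. They define meromorphic functions on $\mathbb H_K$.

\subsection{Modularity}

We equip $M$ with the quadratic form $Q/p$. It is an even lattice with dual $L^+$. Its discriminant form is $\overline L\oplus L^+/L$, and the second summand is the discriminant form of the positive definite lattice $N_\infty$. We identify $\overline L$ with $\overline\Lambda$ by $\iota_\nu$. The Weil representation on functions on $\overline\Lambda$ is
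$$
(\mathsf T\phi)(y)=\e\Big(\frac{|y|^2}{|\theta|^2}\Big)\phi(y),\qquad
(\mathsf S\phi)(y)=\frac{(-1)^p}{p^{r/2}}\sum_{y'\in\overline\Lambda}\e\Big(\frac{\langle y,y'\rangle}p\Big)\phi(y'),
$$
where $\langle y,y'\rangle$ is taken in $\mathcal O/\theta=\F_p$.

Let $\mathcal P$ be the space of harmonic quadratic forms on $V$ if $p=2$, and the space of cubic forms if $p=3$. For $P\in\mathcal P$, let $\phi_P$ be the function on $\overline\Lambda$ with value $P(\alpha)$ on the class of a root $\alpha$ and value $0$ elsewhere. For $p=3$, let $\psi_P(y)$ be $\frac19$ of the sum of $P$ over the vectors of norm $3$ in the class $y$.

For a root $\alpha$, put $P_\alpha=\langle x,\alpha\rangle^2-\frac14\sum x_i^2$ or $P_\alpha=\langle x,\alpha\rangle^3$. The degrees of No.36 and No.33 show that
\begin{equation}\label{Zonal}
\text{the invariants in $\mathcal P$ of the stabilizer of $\alpha$ are the multiples of $P_\alpha$.}
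\end{equation}

\begin{lem}\label{LemWeil}
For $p=2$ we have $\mathsf S\phi_P=-\phi_P$. For $p=3$ we have
$$
\mathsf S\phi_P=\theta^{-1}(\phi_P+\psi_P),\qquad \mathsf S\psi_P=\theta^{-1}(2\phi_P-\psi_P).
$$
\end{lem}

\begin{proof}
The linear form $P\mapsto(\mathsf S\phi_P)(y)$ is invariant under the stabilizer of the class $y$. It suffices to evaluate it for one class in each $G$-orbit. It vanishes for $y=0$.

Let $y$ be the class of a root $\alpha$. By (\ref{Zonal}) we may take $P=P_\alpha$. For $p=2$, there are $56$ root classes with $\langle\alpha',\alpha\rangle=\pm1$ and $63$ orthogonal to $\alpha$. The value is $\frac1{16}(\frac72-\frac{56}2-\frac{63}2)=-P_\alpha(\alpha)$. For $p=3$, there are $80$ pairs of opposite root classes for which $\langle\alpha',\alpha\rangle$ is a unit. The value is $-\frac1{27}(-8\theta+80\theta)=\theta^{-1}P_\alpha(\alpha)$.

Let $y$ have norm $4$. For $p=2$ we take $y=2\epsilon_1$. Its stabilizer contains $W(D_8)$, which has no invariant in $\mathcal P$. For $p=3$ we take $y=(1,1,-1,-1,0,0)$. Its stabilizer contains the reflections in $\epsilon_{2k-1}-\omega^j\epsilon_{2k}$ and in $\theta^{-1}\one$. A cubic form invariant under the former is of the shape $\sum k_ix_i^3$. Invariance under the latter forces $\sum k_ix_i^2$ to vanish on $\sum x_i=0$. Then $k_i+k_j=0$ for all $i\ne j$, and the form is zero. So the value is $0$ in both cases.

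Finally let $p=3$ and $y=\ell_0$. The roots in $\Lambda_0$ cancel in pairs. The others are $\pm\theta^{-1}(\omega^{a_1},\dots,\omega^{a_6})$ with $\sum a_i\equiv0$ modulo $3$, in $81$ classes for each sign. Summation over them removes the mixed monomials, so the value is
$$
-\tfrac1{27}\cdot81\,\theta^{-3}(\omega^2-\omega)\sum P(\epsilon_i)=-\sum P(\epsilon_i).
$$
The vectors of norm $3$ in $\ell_0$ are the $\omega^j\theta\epsilon_i$, so this equals $\theta^{-1}\psi_P(\ell_0)$. The formula for $\mathsf S\psi_P$ follows from $\mathsf S^2\phi_P=-\phi_P$.
\end{proof}

For $p=2$, the Weil representation of $A_2$ satisfies $\mathsf T\chi=\omega\chi$ and $\mathsf S\chi=\chi$. Since $\mathsf T\phi_P=\mathsf S\phi_P=-\phi_P$, the function
$$
F_P=2\eta^{-4}\,\phi_P\otimes\chi
$$
is a modular form of weight $-2$ for the Weil representation of $M$.

For $p=3$, let $\vartheta_j=\sum_{b\in j\theta^{-1}+\mathcal O}q^{|b|^2}$. Poisson summation gives $\vartheta_0(-1/\tau)=\tau\theta^{-1}(\vartheta_0+2\vartheta_1)$ and $\vartheta_1(-1/\tau)=\tau\theta^{-1}(\vartheta_0-\vartheta_1)$. Put $B_P=\vartheta_0\phi_P+\vartheta_1\psi_P$. By Lemma \ref{LemWeil}, $\eta^{-8}B_P$ is modular of weight $-3$ for the Weil representation of $\overline\Lambda$. Let $\vartheta$ be the vector valued theta series of $A_1$, and let a prime denote $q\,d/dq$. The Rankin--Cohen bracket
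$$
F_P=\eta^{-8}\,(2B_P\otimes\vartheta'-B_P'\otimes\vartheta)
$$
is a modular form of weight $-1/2$ for the Weil representation of $M$.

For $\lambda\in L^+$, let $C_P(\lambda)$ be the coefficient of $q^{Q(\lambda)/p}$ in the component of $F_P$ indexed by $\lambda$. By (\ref{DefC}),
\begin{equation}\label{CP}
C_P(\lambda)=C(Q(\lambda))\cdot\begin{cases}\chi(\lambda)\phi_P(\lambda)&(p=2),\\ (\phi_P+\psi_P)(\lambda)&(p=3).\end{cases}
\end{equation}

The additive lift of Borcherds sends a weakly holomorphic form of weight $k+1-n/2$, for a lattice of signature $(2,n)$, to a meromorphic form of weight $k\ge1$. For $F_P$ we have $k=1$, and his result reads as follows.

\begin{prop}[\cite{Bo}, Theorems 6.2 and 14.3]\label{PropBo}
The lift $\Psi_P$ of $F_P$ is a meromorphic function of weight $1$ on $\D^*$. The lift is linear and commutes with $O^+(M)$. Near a point $Z_0$, it differs from a holomorphic function by a fixed nonzero multiple of $\sum C_P(\lambda)/(\lambda,Z)$, summed over the nonzero $\lambda\in L^+$ orthogonal to $Z_0$. When $\mathrm{Im}\,W$ has large norm and lies in a Weyl chamber,
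$$
\Psi_P(Z(W))=\mathrm{const}+\sum_{d\ge1}\sum_{\substack{\lambda\in K^+\\(\lambda,\mathrm{Im}\,W)>0}}\ \sum_{j\bmod p}C_P(\lambda+j\ell)\,\e\Big(\frac{d\,((\lambda,W)+j)}p\Big).
$$
\end{prop}

In particular, $\Psi_P$ is holomorphic outside $\cH$.

\begin{lem}\label{LemFourier}
For a mixed monomial $P=x^n$, the function $\Psi_P(Z(W))$ equals $-2\Theta_n(W)$ if $p=2$ and $3\Theta_n(W)$ if $p=3$.
\end{lem}

\begin{proof}
The classes of the $\lambda+j\ell$ lie in $\ell_0^\perp$, which is the image of $\Lambda_0$.

For $p=2$, the roots in $\Lambda_0$ are $\pm\epsilon_i\pm\epsilon_k$. So $\phi_P(n+j\ell_0)=-(-1)^j$, and $\phi_P$ vanishes on the rest of $\ell_0^\perp$.

For $p=3$, the root classes in $\ell_0^\perp$ are those of $-\epsilon_i+\omega^j\epsilon_k$. The nonzero isotropic classes are $\pm\ell_0$ and those of $\omega^j\epsilon_i+\epsilon_k+\epsilon_l$. In both kinds, the factor $\omega^j$ changes the class by $-j\ell_0$. The class of $(\omega^j,1,1,0,0,0)$ contains the nine vectors $(\omega^{j_1},\omega^{j_2},\omega^{j_3},0,0,0)$ with $j_1+j_2+j_3\equiv j$, and nine vectors of norm $3$ supported on the last three coordinates. It follows that $\phi_P+\psi_P$ has the value $\pm\omega^{-j}$ at $\pm(n+j\ell_0)$, and vanishes on the rest of $\ell_0^\perp$.

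Summing over $j$ in Proposition \ref{PropBo}, we get the assertion up to the constant term. A diagonal matrix with entries in $\mu_p$ and determinant $1$ lies in $G$. It fixes $\ell_0$ and acts trivially on $\ell_0^\perp/\ell_0$, so it is induced by a translation $W\mapsto W+k$ with $k\in K$. Translations preserve the constant term, while these matrices act on $x^n$ by a nontrivial character. So the constant term is zero.
\end{proof}

\subsection{Eisenstein series}

Let $p=2$. The orthogonal complement of $D_4\oplus A_2$ in $E_8$ is $A_2(2)$. So the vector valued theta series $F_4$ of $A_2(2)$ is a form of weight $1$ for the Weil representation of $L$. With the quasimodular Eisenstein series $E_2=1-24q-\cdots$, the form $F_6=E_2F_4-12F_4'$ has weight $3$. Both are invariant under all $12$ isometries of the discriminant form, since these come from $O(A_2)$. Let $C_k(\lambda)$ be the coefficient of $q^{Q(\lambda)}$ in the component $\lambda$ of $F_k$. By \cite{Bo}, Theorem 14.3, the lifts
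\begin{equation}\label{Eis}
\cE_k(W)=1+\kappa_k\sum_{d\ge1}\sum_{\substack{\lambda\in K^\vee\\(\lambda,\mathrm{Im}\,W)>0}}d^{k-1}C_k(\lambda)\,\e(d(\lambda,W)),\qquad \kappa_4=240,\quad \kappa_6=-504,
\end{equation}
are holomorphic modular forms of weights $k=4,6$ for $O^+(L)$.

\section{Theta expression of inverse period mappings}

\subsection{The groups No.34 and No.37}

\begin{thm}\label{ThmMain}
Let $p=2$ or $3$. There is a unique holomorphic mapping $x:\mathbb H_K-\cH\to V/\mu_p$ such that
\begin{equation}\label{Main}
x(W)^n=\Theta_n(W)
\end{equation}
for all mixed monomials. For $p=2$, the function
\begin{equation}\label{Mainc}
c(W)=\frac1{3b_1}\Big(\frac{b_2^2}{12}+\frac{e_4}4+\frac72x_1\cdots x_8-\frac{\cE_4(W)}{48}\Big)
\end{equation}
is holomorphic on $\mathbb H_K-\cH$.

The $K3$ surface with period point $W$ is $S(f,g)$, where $f,g$ are the invariants (\ref{fg2}) of No.37 evaluated at $(x(W),c(W))$, or the invariants (\ref{fg3}) of No.34 evaluated at $x(W)$. For $p=2$ we have moreover
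\begin{equation}\label{f0g0}
f_0=-\frac{\cE_4}{48},\qquad g_0=\frac{\cE_6}{864}.
\end{equation}
\end{thm}

Note that (\ref{Main}) also gives the pure powers, for example $x_1^2=\Theta_{12}\Theta_{13}/\Theta_{23}$ and $x_1^3=\Theta_{112}^2/\Theta_{122}$. This shows the uniqueness.

\begin{proof}
\emph{Step 1.} Assume that $\iota_\nu$ belongs to the orbit in Proposition \ref{PropLevel}. For $p=2$ this is automatic. Then $\Psi_P(\gamma Z)=\Psi_{P\circ\rho(\gamma)}(Z)$ for $\gamma\in\Gamma$. By Proposition \ref{PropLevel},
$$
\Psi_P=(\mathcal LP)\circ\xi
$$
for a $G$-equivariant linear map $\mathcal L$ from $\mathcal P$ to the forms of degree $p$ on $V$. Its image lies in $\mathcal P$, because $\mathcal P$ has no $G$-invariants. By (\ref{Zonal}) and the transitivity on roots, $\mathcal L$ multiplies all $P_\alpha$ by the same scalar.

The $P_\alpha$ span $\mathcal P$. Indeed, decomposing the $p$-th powers of $x_i-x_j$ and $\sum x_i$ under the diagonal matrices in $G$, we get all mixed monomials, the forms $x_i^p+(-x_j)^p$, and $\sum x_i^p$. So $\mathcal L$ is a scalar. It is nonzero, since $\Psi_P$ has poles. By Lemma \ref{LemFourier}, there is a constant $\kappa_0\ne0$ such that the $V$-component $x(W)$ of $\xi(\kappa_0Z(W))$ satisfies (\ref{Main}). The surface $\Phi(\xi(\kappa_0Z(W)))$ has period point $W$ by construction.

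\emph{Step 2.} Let $p=3$. The isometry $\iota_{-\nu}$ is the composite of $\iota_\nu$ with minus the complex conjugation. By Section \ref{SecGroups}, one of $\iota_\nu,\iota_{-\nu}$ lies in the orbit. Suppose that $\iota_{-\nu}$ does. Section 3 and Step 1 apply equally to $-\nu$, so (\ref{Main}) holds with $-\nu$ in (\ref{DefTheta}).

Let $(\ell_2,W)$ tend to $i\infty$, the other coordinates being fixed and general. The terms which survive have no $\ell_2$-component. Since $Q(\lambda)\ge-1/4$, they have $\lambda\in\Z\ell_1+\Z\lambda_1$, so the last three entries of $\nu(\lambda)$ are equal. Hence $x_4^2x_5$, $x_5^2x_6$ and $x_6^2x_4$ tend to $0$. Their product is $(x_4x_5x_6)^3$. But $-\nu(\ell_1)=000111$ in $\overline A$, so the limit of $x_4x_5x_6$ contains the nonzero term $C(0)\e((\ell_1,W)/3)$. This is a contradiction. So the assumption of Step 1 holds, and the case $p=3$ is proved.

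\emph{Step 3.} Let $p=2$, and let $c(W)$ be the last coordinate of $\xi(\kappa_0Z(W))$. By Corollary \ref{CorHol} (1), $f_0$ and $g_0$ are constant multiples of $\cE_4$ and $\cE_6$. To find the constants, take $W=W_0+iT(\ell_1+\ell_2)$ with $W_0\in N_\infty\otimes\C$ general, and let $T\to\infty$. Only $\lambda=\pm\lambda_1,\pm\lambda_2,\pm\lambda_3$ survive in (\ref{DefTheta}). With $s_k=\sin\pi z_k$ we get
$$
\Theta_{12}\to i/s_1,\qquad\Theta_{13}\to i/s_2,\qquad\Theta_{23}\to i/s_3,
$$
and the other $\Theta_{ij}$ tend to $0$. So $x_4,\dots,x_8$ tend to $0$, and $x_{4-k}^2\to is_k^2/(s_1s_2s_3)$ for $k=1,2,3$. Since $z_1+z_2+z_3=0$, we have $2\sum_{j<k}s_j^2s_k^2-\sum s_k^4=4(s_1s_2s_3)^2$. Therefore $b_2\to-1/2$. The limit of $b_1$ is nonzero and $f_0$ converges, so $c$ converges by (\ref{LowCoeff}).

The continuous $\Gamma$-invariant function $(Z,\overline Z)$ tends to infinity. By Proposition \ref{PropPeriod}, the limit of $(f,g)$ is not in $\A^\circ$, so it has no negative powers of $t$. Now for $x_4=\dots=x_8=0$ and $c=0$, formula (\ref{fg2}) gives
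$$
f=b_1t-\frac{b_2^2}{12},\qquad g=t^2+g_1t-\frac{b_2^3}{108}.
$$
For arbitrary $c$ we thus have $t^2f=(t+c)^2(b_1(t+c)-b_2^2/12)$. This is divisible by $t^2$ only if $c=0$. So $c\to0$, $f_0\to-1/48$ and $g_0\to1/864$. This proves (\ref{f0g0}), and (\ref{Mainc}) follows from (\ref{LowCoeff}).
\end{proof}

\subsection{The groups No.33, No.35 and No.36}

The three remaining families lie on $\cH$. From $x=x(W)$ we form the following functions and polynomials.

\medskip
\noindent\textbf{No.33.} Let $p=3$. On $\{z_1=0\}$, put $y_0=x_1x_2(x_1+x_2)$, $y_k=x_1x_2x_k$ $(3\le k\le6)$ and
$$
A=y_0u+\prod_{k=3}^6y_k,\qquad\Pi=\prod_{k=3}^6(u-y_k^3).
$$
\textbf{No.36.} Let $p=2$. On $\{z_1=0\}$, put $y_0=x_1^2-x_2^2$, $y_k=x_1x_k$ $(3\le k\le8)$ and
$$
A=-u^3+\Big(\frac12\sum_{k=3}^8y_k^2-\frac{y_0^2}8\Big)u^2+2cu-\prod_{k=3}^8y_k,\qquad\Pi=\prod_{k=3}^8(u-y_k^2).
$$
\textbf{No.35.} Restrict further to $\{z_1=z_2=0\}$. Put $w_0=y_3(y_0+2y_3)$, $w_k=y_3y_k$ $(4\le k\le8)$ and
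$$
A=\frac{w_0}2u^2+2cu-\prod_{k=4}^8w_k,\qquad\Pi=-\prod_{k=4}^8(u-w_k^2).
$$

We define $f,g$ from $A,\Pi$ by (\ref{Cubic}), (\ref{fg3}) or by (\ref{Quartic}), (\ref{fg2}), as before. The leading coefficients are $(f_1,g_1)=(0,1/9)$ for No.33, $(g_2,f_1)=(0,-1)$ for No.36, and $(g_2,f_1,g_1)=(0,0,1/4)$ for No.35. So the fibres are those of Table 1. For No.36, $f_0+3c$ does not depend on $c$. For No.35, $g_0-c$ does not depend on $c$.

\begin{thm}\label{ThmSub}
(1) The functions $y_k$ and $w_k$ are holomorphic at a general point $W$ of their locus. Determine $c$ by $f_0=-\cE_4(W)/48$ for No.36 and by $g_0=\cE_6(W)/864$ for No.35. Then, in all three cases, $S(f,g)$ is the $K3$ surface with period point $W$.

(2) Regard the $y_k$ or $w_k$ as independent variables. They are linear coordinates on the reflection representation of the group. The coefficients of $f,g$ generate the ring of invariants, with the invariant variable $f_0$ adjoined for No.36 and $g_0$ adjoined for No.35.
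\end{thm}

\begin{proof}
Rescaling $u,v,t$ by $\varrho$ in (\ref{Quartic}) and (\ref{Cubic}) shows that the substitution
\begin{equation}\label{Rescale}
(A,\Pi)\mapsto
\begin{cases}
(\varrho^{-2}A(\varrho u),\ \varrho^{-4}\Pi(\varrho u))&(p=2),\\
(\varrho^{-1}A(\varrho u),\ \varrho^{-3}\Pi(\varrho u))&(p=3)
\end{cases}
\end{equation}
replaces $(f(t),g(t))$ by $(f(\varrho t),g(\varrho t))$.

Suppose that $x_1\to\infty$, $x_2/x_1\to-1$ and that the $y_k$ converge. Take $\varrho=(x_1x_2)^{-3}$ for $p=3$ and $\varrho=x_1^{-2}$ for $p=2$. Then $x_k^p=\varrho y_k^p$ for $k\ge3$. Also $x_1^3+x_2^3=\varrho y_0^3-3y_0$ if $p=3$, and $x_2^2=\varrho^{-1}-y_0$ if $p=2$. Inserting this in (\ref{A3}) or (\ref{A2}), we see that (\ref{Rescale}) converges to the pair of No.33 or No.36, apart from the term $2cu$. If $f_0$ converges, this term converges too, since $f_0$ is linear in $c$ with coefficient $3f_1\to-3$.

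Similarly, start from the pair of No.36, let $y_3\to\infty$ while the $w_k$ converge, and take $\varrho=y_3^{-2}$. If $g_0$ converges, then (\ref{Rescale}) converges to the pair of No.35. Here we use that $g_0$ is linear in $c$ with coefficient $4g_1\to1$.

(1) By Step 1 above, $P(x(W))$ is a fixed multiple of $\Psi_P$ for all $P\in\mathcal P$. By (\ref{CP}) and Proposition \ref{PropBo}, its residue along $z_1=0$ is a nonzero constant times $P(\epsilon_1-\epsilon_2)$. So near a general point of this divisor, the $y_k$ are holomorphic and $x_1^{p-1}x_2$ has a pole. For $p=3$, the functions $x_1^3$ and $x_1x_2^2$ also have poles. For $p=2$, the function $x_1^2+x_1x_2-x_3^2$ is holomorphic. In both cases it follows that $x_1\to\infty$ and $x_2/x_1\to-1$. Theorem \ref{ThmMain} and Corollary \ref{CorHol} (2) now give the assertion for No.33 and No.36.

Let $p=2$. Near a general point of $\{z_1=z_2=0\}$, the polar part of $P(x(W))$ is proportional to
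$$
\frac{P(\epsilon_1-\epsilon_2)}{z_1}+\frac{P(\epsilon_1-\epsilon_3)}{z_2}+\frac{P(\epsilon_2-\epsilon_3)}{z_3}.
$$
On $z_1=0$ we have $z_3=-z_2$. So $y_3$ has a simple pole at $z_2=0$, while $y_0+2y_3$ and $y_4,\dots,y_8$ are holomorphic. All these functions are odd in $z_2$, because the isometry $-1$ of $N_\infty$ sends $F_P$ to $-F_P$. Hence the $w_k$ are holomorphic, and Corollary \ref{CorHol} (2) gives the assertion for No.35.

(2) Let $\beta=\epsilon_1-\epsilon_2$. Apply the first limit to $x=\delta^{-1}\beta+\delta^{p-1}x^*$, where $x^*\in\beta^\perp$ and $\delta\to0$. If $p=2$, keep $f_0$ fixed. The $y_k$ converge to linear coordinates of $x^*$, and the leading term of $\varrho$ does not depend on $x^*$. By Theorem \ref{ThmInv}, the limit is invariant under the stabilizer of $\beta$, which is No.33 or No.36.

For No.35, apply the second limit to $\delta^{-1}\varpi+\delta x^*\in\beta^\perp$ with $x^*\perp\varpi$ and $g_0$ fixed. Here $\varpi=\epsilon_3-\frac12(\epsilon_1+\epsilon_2)$ is a minuscule weight of $E_7$, with $y_3=1$ and $y_0=-2$. Its stabilizer is $W(E_6)$.

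In each case the nonconstant coefficients are algebraically independent. Indeed, by (1) and homogeneity, the periods which they realize fill an open set in a cone of dimension $5$, $8$ or $7$ respectively, and this is their number. Apart from the adjoined variable, their degrees are
$$
4,6,10,12,18;\qquad 2,6,8,10,12,14,18;\qquad 2,5,6,8,9,12 .
$$
These are the degrees of No.33, No.36 and No.35. So they generate the invariants.
\end{proof}

\begin{rem}
The case No.33 is the one settled in \cite{NS}. It appears here as a limit of the case No.34. For example, (\ref{fg3}) gives
$$
-48f_0=y_0^4-8y_0\sum_{k=3}^6y_k^3+48y_3y_4y_5y_6,
$$
which is the Burkhardt quartic evaluated at $(y_0,-y_3,\dots,-y_6)$.
\end{rem}

Proposition \ref{PropLevel} and Theorem \ref{ThmMain} also determine all modular forms of level $p$ with poles on $\cH$.

\begin{cor}
The ring of modular forms of integral weight for $\Gamma(p)$ which are holomorphic outside $\cH$ is $\C[x_1,\dots,x_8,c]^{\mu_2}$ for $p=2$ and $\C[x_1,\dots,x_6]^{\mu_3}$ for $p=3$. Its field of fractions is generated by the series $\Theta_n$, together with $\cE_4$ if $p=2$. All these series have integral Fourier coefficients.
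\end{cor}

\end{document}
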